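\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ohat}{\widehat{\mathcal O}_K}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Aar}{A_F^{arith}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On partial Bost-Connes systems and Tietze's extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yalkinoglu's theorem that the BC-type system of Ha and Paugam has a partial arithmetic subalgebra when the number field contains a CM field. The required properties only involve the values of functions on one closed, free Galois orbit. We prescribe these values and apply Tietze's extension theorem. The argument works for every abelian extension of every number field.
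\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\medskip
\noindent 2010 Mathematics Subject Classification: 58B34, 11R37, 46L55

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Bost and Connes \cite{BC} found a $C^*$-dynamical system whose zero temperature states, evaluated on a suitable rational subalgebra, generate $\Q^{ab}$. Yalkinoglu \cite{Y1} proved a partial analogue for number fields containing a CM field, by means of Complex Multiplication on Siegel modular varieties. We show that his theorem follows from the known description of these states by elementary topology.

\subsection*{Background}

Let $K\subset\C$ be a number field and put $G=\Gal(K^{ab}/K)$. Following \cite{CMR,LLN,Y1}, we call a $C^*$-dynamical system $\mathcal A=(A,(\sigma_t)_{t\in\R})$ a \textbf{BC-type system} for $K$ if
\begin{itemize}
\item[(i)] its partition function is the Dedekind zeta function $\zeta_K$;
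\item[(ii)] the group $C_K/D_K\cong G$ acts on it by symmetries;
\item[(iii)] it has exactly one $KMS_\beta$-state when $0<\beta\le 1$;
\item[(iv)] $G$ permutes its extremal $KMS_\beta$-states simply transitively when $\beta>1$.
\end{itemize}
Ha and Paugam \cite{HP} attached a system $\mathcal A_K=(A_K,(\sigma_t)_{t\in\R})$ to every $K$. It satisfies (i)--(iv) by their work and that of Laca, Larsen and Neshveyev \cite{LLN}.

Now let $K\subset F\subset K^{ab}$ be an intermediate field. A BC-type system is a \textbf{partial BC-system} for $F/K$ if $A$ contains a $K$-subalgebra $A^{arith}$, called a (partial) \textbf{arithmetic subalgebra}, with two further properties.
\begin{itemize}
\item[(v)] The numbers $\varrho(f)$, for $\varrho$ an extremal $KMS_\infty$-state and $f\in A^{arith}$, lie in $F$ and generate $F$ over $K$.
\item[(vi)] For all such $\varrho$ and $f$ and all $\nu\in G$, the pull-back ${}^\nu\!\varrho$ of $\varrho$ by the symmetry $\nu$ satisfies
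\[
{}^\nu\!\varrho(f)=\nu^{-1}(\varrho(f)).
\]
\end{itemize}

Arithmetic subalgebras for $K^{ab}/K$ were constructed in \cite{BC} for $K=\Q$ and in \cite{CMR} for imaginary quadratic $K$. The construction in \cite{Y1} uses the Serre group, canonical models of Siegel modular varieties and Shimura's reciprocity law. Later Yalkinoglu \cite{Y2} treated $K^{ab}/K$ for all $K$, using the Deligne-Ribet monoid and the classification of $\Lambda$-rings by Borger and de Smit.

The closest earlier work is Neshveyev's appendix to \cite{Y2}, see also \cite{LLN2}. One has $A_K=C(Y_K)\rtimes I_K$ for a compact $G$-space $Y_K$, and Neshveyev identifies the commutative part of Yalkinoglu's algebra with the locally constant $G$-equivariant functions $Y_K\to K^{ab}$. Taking this as a definition removes the $\Lambda$-rings, and keeping only the $F$-valued functions gives the simplest earlier route to (v) and (vi) that we know. On this route one must still show that there are enough such functions. That step rests on the profinite structure of the $G$-space $Y_K$ and on Galois theory; compare \cite[\S2.3]{Tak} for the case of local fields.

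\subsection*{Statement of our result}

For a CM field $E$, let $E^c\subset E^{ab}$ be the abelian extension of $E$ provided by Complex Multiplication \cite[\S1]{Y1}. Our goal is the following statement.

\begin{theorem}[{\cite[Theorem 1.1]{Y1}}]
\label{thm:cm}
Suppose that the number field $K$ has a CM subfield. Let $E$ be the largest one and put $K^c=K\cdot E^c$. Then $\mathcal A_K$ is a partial BC-system for $K^c/K$.
\end{theorem}

Since $E\subset K$, the extension $K^c/K$ is Galois and its group embeds into the abelian group $\Gal(E^c/E)$. Thus $K\subset K^c\subset K^{ab}$. We need nothing else about $K^c$, because Theorem \ref{thm:cm} is the case $F=K^c$ of the next result.

\begin{theorem}
\label{thm:main}
For every number field $K$ and every field $F$ with $K\subset F\subset K^{ab}$, the system $\mathcal A_K$ is a partial BC-system for $F/K$. More precisely, there is a unital $K$-subalgebra $\Aar\subset A_K$ which satisfies {\rm(vi)} and is mapped onto $F$ by each extremal $KMS_\infty$-state.
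\end{theorem}

\subsection*{Idea of our construction}

On $C(Y_K)$ the extremal $KMS_\infty$-states are the evaluations at the points of a closed subset $Y_K^\times\cong G$. Hence (v) and (vi) put no condition on a function outside $Y_K^\times$, and on $Y_K^\times$ they force it to be $\omega\mapsto\omega^{-1}(a)$ for some $a\in F$. We take all continuous functions with such a restriction. By Tietze's theorem every $a$ occurs.

The saving over \cite{Y2} and its appendix is that our functions need not be equivariant, locally constant or algebraic outside $Y_K^\times$. So we need no finite quotients of $Y_K$, no stabilizers, no ray class fields and no Galois correspondence. Apart from Tietze's theorem, the only input is Theorem \ref{thm:states} below. It is also the starting point of \cite{Y1} and \cite{Y2}, and it says nothing about algebraic values of states.

Section \ref{sec:example} is an illustration and is not used later. Section \ref{sec:system} recalls $\mathcal A_K$, and Section \ref{sec:proof} contains the whole proof. The Appendix is a complement for readers who want explicit generators, or who want a ``$K$-rational'' subalgebra to be a $K$-form of its complex span.

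\subsection*{Notations and conventions}

We regard $K^{ab}$ as a subfield of $\C$ and give $G$ its Krull topology. We write $\mathbb A_{K,f}$ for the finite adeles, $\Ohat=\prod_\pp\mathcal O_\pp$ for the integral ones, and $I_K$ for the monoid of non-zero integral ideals. The idele class group is $C_K$, with identity component $D_K$. Artin's map $u\mapsto[u]\in G$ sends uniformizers to arithmetic Frobenius elements, and we use it to identify $C_K/D_K$ with $G$. For a compact space $X$, the algebra of continuous functions $X\to\C$ is $C(X)$. References to \cite{Y1} follow the arXiv version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the example $K=\Q(i)$}
\label{sec:example}

Here Artin's map induces an isomorphism $\Ohat^\times/\{\pm1,\pm i\}\cong G$, and $Y_K=\Ohat/\{\pm1,\pm i\}$. The extremal $KMS_\infty$-states act on $C(Y_K)$ by evaluation at the units $u\in\Ohat^\times$. To realize a number $a\in K^{ab}$ we therefore need a continuous function $f$ on $Y_K$ with
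\[
f(u)=[u]^{-1}(a)\qquad\text{for all }u\in\Ohat^\times .
\]
If $a$ is a root of unity, $f(\rho)=a^{N(\rho)}$ will do, where $N:\Ohat\to\widehat{\mathbb Z}$ is the norm. For other $a$, one can look for a formula in the theory of Complex Multiplication. But any continuous extension from the units serves equally well.

\begin{remark}
Prescribing the function on the units is also the approach of \cite[\S7]{Y1}, where it is then extended by zero. The proof of \cite[Proposition 7.1]{Y1} treats $\Ohat^\times$ as open in $\Ohat$. In fact it has empty interior, since every non-empty open subset of $\Ohat$ contains an adele with a zero component. So extension by zero is not continuous for $a\ne0$. Lemma \ref{lem:ext} replaces this step.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the system $\mathcal A_K$}
\label{sec:system}

From now on $K$ is an arbitrary number field. We recall the definitions from \cite{HP}, \cite[\S2]{LLN} and \cite[\S6.1]{Y1}.

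\subsection{The groupoid $Z_K$ and its unit space}

Let $Z_K$ be the quotient of
\[
U_K=\{(g,\rho,\omega)\in\mathbb A_{K,f}^\times\times\Ohat\times G \mid g\rho\in\Ohat\}
\]
by the action of $\Ohat^\times\times\Ohat^\times$ given by
\[
(\gamma_1,\gamma_2)(g,\rho,\omega)=(\gamma_1g\gamma_2^{-1},\,\gamma_2\rho,\,\omega[\gamma_2]^{-1}).
\]
It is an \'etale groupoid, and $A_K$ is the $C^*$-completion of its convolution algebra $H_K=C_c(Z_K)$. The time evolution multiplies a function by $N(g)^{it}$, where $N(g)$ is the norm of the fractional ideal defined by $g$.

The unit space of $Z_K$ is the open subset where $g\in\Ohat^\times$, namely
\[
Y_K=(\Ohat\times G)/\Ohat^\times,\qquad u\cdot(\rho,\omega)=(u\rho,\omega[u]^{-1}).
\]
It is compact Hausdorff, being the orbit space of a compact group acting continuously on a compact Hausdorff space. For functions supported on the unit space, convolution is the pointwise product. So we have inclusions of unital algebras
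\[
C(Y_K)\subset H_K\subset A_K .
\]
We write $[\rho,\omega]\in Y_K$ for the class of $(\rho,\omega)$ and put
\[
y_\omega=[1,\omega],\qquad Y_K^\times=\{y_\omega\mid\omega\in G\}.
\]

\subsection{About symmetries and extremal $KMS_\infty$-states}

An element $\nu\in G$ acts on $Y_K$ by $\nu[\rho,\omega]=[\rho,\nu\omega]$. It acts on observables and states by
\[
{}^\nu\!f(g,\rho,\omega)=f(g,\rho,\nu\omega),\qquad {}^\nu\!\varrho(f)=\varrho({}^\nu\!f).
\]

\begin{theorem}[{\cite{HP}; \cite[Proposition 1.3, Theorem 2.1, Remark 2.2]{LLN}}]
\label{thm:states}
The system $\mathcal A_K$ satisfies {\rm(i)--(iv)}. Its extremal $KMS_\infty$-states are exactly the states $\varrho_\omega$, $\omega\in G$, given on $H_K$ by $\varrho_\omega(f)=f(1,1,\omega)$.
\end{theorem}

In particular, for $f\in C(Y_K)$ and $\nu,\omega\in G$,
\begin{equation}
\label{eq:eval}
\varrho_\omega(f)=f(y_\omega),\qquad {}^\nu\!\varrho_\omega(f)=f(y_{\nu\omega}).
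\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the arithmetic subalgebra}
\label{sec:proof}

We use Tietze's theorem in the following form \cite[Theorem 20.4]{Rud}: a continuous complex function on a closed subset of a compact Hausdorff space extends continuously to the whole space.

\begin{lemma}
\label{lem:ext}
For every $a\in K^{ab}$ there is an $f\in C(Y_K)$ such that
\begin{equation}
\label{eq:cond}
f(y_\omega)=\omega^{-1}(a)\qquad\text{for all }\omega\in G.
\end{equation}
\end{lemma}

\begin{proof}
The map $\omega\mapsto y_\omega$ is continuous. It is injective, since $u\cdot(1,\omega)=(1,\omega')$ forces $u=1$. As $G$ is compact and $Y_K$ is Hausdorff, $Y_K^\times$ is closed and the map is a homeomorphism $G\to Y_K^\times$. The function $\omega\mapsto\omega^{-1}(a)$ is constant on the cosets of the open subgroup $\Gal(K^{ab}/K(a))$. So \eqref{eq:cond} defines a continuous function on $Y_K^\times$, and Tietze's theorem extends it to $Y_K$.
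\end{proof}

\begin{definition}
For $K\subset F\subset K^{ab}$, let $\Aar$ be the set of all $f\in C(Y_K)$ which satisfy \eqref{eq:cond} for some $a\in F$.
\end{definition}

Each $\omega^{-1}$ is a homomorphism of $K$-algebras, so $\Aar$ is a unital $K$-subalgebra of $C(Y_K)$, and hence of $A_K$.

\subsection{Proof of Theorems \ref{thm:cm} and \ref{thm:main}}

By Theorem \ref{thm:states}, properties (i)--(iv) hold and every extremal $KMS_\infty$-state is some $\varrho_\omega$.

\subsubsection*{Property (vi)}

Let $f\in\Aar$ satisfy \eqref{eq:cond} with $a\in F$, and let $\nu\in G$. By \eqref{eq:eval} and the commutativity of $G$,
\[
{}^\nu\!\varrho_\omega(f)=f(y_{\nu\omega})=(\nu\omega)^{-1}(a)=\nu^{-1}(\omega^{-1}(a))=\nu^{-1}(\varrho_\omega(f)).
\]

\subsubsection*{Property (v)}

For the same $f$ we have $\varrho_\omega(f)=\omega^{-1}(a)$, and every $a\in F$ occurs by Lemma \ref{lem:ext}. Since $F/K$ is Galois,
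\[
\varrho_\omega(\Aar)=\omega^{-1}(F)=F .
\]
This proves Theorem \ref{thm:main}. Taking $F=K^c$ proves Theorem \ref{thm:cm}. \qed

\begin{remark}
The algebra $\Aar$ involves no choices, and it contains every arithmetic subalgebra for $F/K$ that lies in $C(Y_K)$. Indeed, if $f$ belongs to such a subalgebra, then $a=\varrho_1(f)\in F$ by (v), and $f(y_\omega)={}^\omega\!\varrho_1(f)=\omega^{-1}(a)$ by (vi).
\end{remark}

\begin{remark}
We end by comparing with two things that Theorem \ref{thm:cm} does not assert.

1) In \cite{Y2} it is also shown that for $F=K^{ab}$ there is an arithmetic subalgebra whose complex span is dense in $A_K$. We do not reprove this. For $F\ne K^{ab}$ density is impossible: if $1\ne\nu\in\Gal(K^{ab}/F)$, then by (v) and (vi) the distinct states $\varrho_1$ and $\varrho_\nu$ agree on any arithmetic subalgebra for $F/K$.

2) In \cite{Y1} the values of the states appear as special values of modular functions. In our proof the numbers $a\in F$ are an input, so it gives no information on Hilbert's 12th problem. This agrees with the comment in the introduction of \cite{LLN} that such information depends on the particular formulas one has for states and generators.
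\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Explicit generators}

The algebra $\Aar$ contains the complex ideal of functions vanishing on $Y_K^\times$, so it is not a $K$-form of its complex span. Here we choose the extensions in Lemma \ref{lem:ext} explicitly and obtain a subalgebra which is one. The functions below belong to the algebra of Yalkinoglu and Neshveyev \cite{Y2}. Functions of the same shape, built from characters of $G$, occur in the proof of \cite[Theorem 2.1(ii)]{LLN}.

Let $a\in F$ and let $S$ be the finite set of prime ideals that ramify in $K(a)/K$. We use one fact from class field theory \cite[Chapter VI]{Neu}:
\begin{equation}
\label{eq:cft}
\text{if $u\in\Ohat^\times$ and $u_\pp=1$ for all $\pp\in S$, then $[u]$ fixes $a$.}
\end{equation}
For $\rho\in\Ohat$, let $\rho_S\in\Ohat$ have the component $\rho_\pp$ at $\pp\in S$ and the component $1$ elsewhere. Put
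\[
f_a(\rho,\omega)=
\begin{cases}
(\omega[\rho_S])^{-1}(a) & \text{if }\rho_S\in\Ohat^\times,\\
0 & \text{otherwise.}
\end{cases}
\]

\begin{proposition}
Each $f_a$ descends to a locally constant function $Y_K\to F$. The $K$-algebra $B_F$ generated by the $f_a$, $a\in F$, is an arithmetic subalgebra of $\mathcal A_K$ for $F/K$. It is stable under the symmetries, and the map $B_F\otimes_K\C\to A_K$ is injective.
\end{proposition}

\begin{proof}
As $S$ is finite, the set of $\rho$ with $\rho_S\in\Ohat^\times$ is open and closed in $\Ohat$. On this set $\omega[\rho_S]$ depends continuously on $(\rho,\omega)$, so $f_a$ is locally constant. The set is stable under $\Ohat^\times$, and acting on $(\rho,\omega)$ by $u\in\Ohat^\times$ multiplies $\omega[\rho_S]$ by $[u_Su^{-1}]$, which fixes $a$ by \eqref{eq:cft}. Hence $f_a$ descends to $Y_K$.

The function $f_a$ satisfies \eqref{eq:cond}. Thus $B_F\subset\Aar$ and $\varrho_\omega(B_F)=F$ for all $\omega$, which gives (v) and (vi). Since $K(\nu^{-1}(a))=K(a)$, we have ${}^\nu\!f_a=f_{\nu^{-1}(a)}$ for $\nu\in G$. So $B_F$ is stable under the symmetries.

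Injectivity follows from the classical argument of Galois descent. The generators, and hence all $f\in B_F$, are $F$-valued and satisfy $f(\nu y)=\nu^{-1}(f(y))$. Suppose that $h_1,\dots,h_n\in B_F$ are linearly independent over $K$ but not over $\C$, with $n$ minimal. The linear equations
\[
\sum_j c_jh_j(y)=0\qquad(y\in Y_K)
\]
have coefficients in $F$, so they have a non-zero solution with all $c_j\in F$. After reordering and scaling, $c_1=1$. Replacing $y$ by $\nu y$ and applying $\nu$ gives $\sum_j\nu(c_j)h_j=0$. Subtracting, we get $\sum_{j\ge2}(\nu(c_j)-c_j)h_j=0$, and minimality yields $\nu(c_j)=c_j$ for all $j$ and all $\nu\in G$. Thus all $c_j$ lie in $K$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
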